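\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}
\title{Exact validity of the generalized Wigner surmises for large random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonextensive and superstatistical versions of random-matrix theory provide closed formulas for the nearest-neighbor-spacing distribution of mixed systems, but these formulas have been derived only for $2\times2$ matrices. We determine which of them are exact for some ensemble of infinite dimension whose density depends only on $\mathrm{Tr}\,\mathbf{H}^2$. In the orthogonal ($\beta=1$) and unitary ($\beta=2$) classes, the superstatistical Bessel-type distribution with parameter $\nu$ is exact if and only if $\nu\le3\beta$. The required weight is unique, and we give its Mellin transform. In particular, the Poisson and semi-Poisson laws are exact scale mixtures of the Gaudin--Mehta distribution. The Tsallis and Kaniadakis surmises are never exact. The proofs rest on a positivity property of the gap functions of the Gaussian ensembles. They also show that the Mellin transform of the unitary spacing distribution has only real zeros.
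\end{abstract}
\maketitle

\section{Introduction}

The fluctuations of a quantum spectrum reflect the underlying classical motion. A generic integrable system has uncorrelated levels, whose nearest-neighbor spacing (NNS) distribution is the Poisson law $e^{-s}$. A chaotic system follows the Gaussian ensembles of random-matrix theory (RMT) \cite{bgs,mehta}. Their NNS distributions $p_\beta(s)$ at infinite dimension $N$ were found by Gaudin and Mehta and involve Fredholm determinants. Throughout this paper $p_\beta$ means this exact distribution, and not Wigner's surmise, which is the result for $N=2$. We treat the orthogonal ($\beta=1$) and unitary ($\beta=2$) classes.

Most systems lie between the two extremes. One can model them without losing base invariance by replacing the Gaussian with another function of $\mathrm{Tr}\,\mathbf{H}^2$. Such functions follow from the Tsallis and Kaniadakis entropies. They also follow from superstatistics \cite{bc}, in which the variance of the matrix elements fluctuates. Abul-Magd \cite{am} obtained a generalized Wigner surmise in each of the three cases by setting $N=2$. The one that best fitted his data is the superstatistical distribution
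\begin{equation}
p_{\mathrm{SS},\beta}(\nu,s)=C\,s^{(1+\nu+\beta)/2}K_{(1+\nu-\beta)/2}(as),\qquad \nu>-2, \label{SS}
\end{equation}
where $K$ is the modified Bessel function, and $C$ and $a$ are fixed by normalization and unit mean. For $\beta=1$ it passes from Wigner's surmise ($\nu\to\infty$), through the semi-Poisson law $4se^{-2s}$ \cite{bog} ($\nu=1$), to the Poisson law ($\nu=-1$).

For large $N$, earlier work solves the direct problem: one chooses a weight and averages the Gaussian statistics over it \cite{bertuola,muttalib,disordered}. Toscano et al.\ \cite{toscano} found numerically that the Tsallis NNS distribution stays close to its $2\times2$ form. It has also been argued that level repulsion prevents any weight from producing the Poisson law \cite{am05}. Recent exact work on $p_\beta$ concerns other questions, such as its representation by a minimum of independent variables \cite{nik}. To our knowledge, it has not been decided whether any of the three surmises, or the Poisson law itself, is the exact NNS distribution of a large ensemble of this kind. This is an inverse problem. One must divide out the transcendental function $p_\beta$ and prove that the remaining weight is nowhere negative.

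We solve this problem for all three families. The distribution (\ref{SS}) is exact at $N=\infty$, for a suitable weight, precisely when $\nu\le3\beta$. The two entropic surmises are never exact.

\section{Spacing distributions of large Gaussian ensembles}

Let $E_\beta(s)$ be the probability that an interval of $s$ mean spacings is empty, so that $p_\beta=E_\beta''$, and put $M_\beta(z)=\int_0^\infty s^zp_\beta(s)ds$. We call $F(z)$ a \emph{moment function} on an open interval if $F(z)=\int D^z\mu(dD)$ there, for a nonzero positive measure $\mu$ on $(0,\infty)$. We use three standard facts \cite{widder,ssv}.

(i) Products of moment functions are moment functions. So are their finite positive pointwise limits.

(ii) If $\Phi(z)=\Phi(z_0)+\int_0^\infty(1-e^{-(z-z_0)t})\Lambda(dt)$ with $\Phi(z_0)>0$ and $\Lambda\ge0$ (a Bernstein function), then $1/\Phi$ is a moment function for $z>z_0$.

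(iii) A finite end of the interval of convergence of $\int D^z\mu(dD)$ is a singular point of this function (Landau's theorem).

Define $c_1=4/\pi$, $c_2=2\sqrt2/\pi$ and
\begin{gather}
G_\beta(z)=\frac1{\Gamma(z)}\int_0^\infty v^{z-1}E_\beta(c_\beta v)\,dv=\frac{c_\beta^{-z}M_\beta(z+1)}{\Gamma(z+2)}, \label{G}\\
P_1(z)=(z+2)(z+4),\qquad P_2(z)=(z+2)(z+3)(z+5)(z+7).
\end{gather}
The aim of this section is the following positivity property.

\medskip\noindent\textbf{(P)} \emph{$G_\beta$ is entire. The ratio $P_\beta/G_\beta$ is analytic at every real $z\ge-3\beta-3$ and is a moment function for $z>-3\beta-3$.}

\subsection{The gap function as a Laplace transform}

Let $E_\pm(u)$ be the Fredholm determinants $\det(1-\mathcal K^\pm)$ on $(0,u)$, where $\mathcal K^\pm$ has the kernel $\frac{\sin(x-y)}{\pi(x-y)}\pm\frac{\sin(x+y)}{\pi(x+y)}$. They are entire in $u$. With $u=\pi s/2$ one has $E_1=E_+$ and $E_2=E_+E_-$ \cite{mehta}. We study
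\[
\Psi_\pm(u)=e^{u^2/4\pm u/2}E_\pm(u).
\]
The extraction of this Gaussian factor follows Ehrhardt \cite{ehr}, who also proved that $\Psi_\pm(u)\sim\mathrm{const}\cdot u^{-1/8}$ as $u\to\infty$.

Take $n$ points $x_j=\cos\varphi_j$ with density proportional to $\prod_{j<k}(x_j-x_k)^2\prod_j[(1+x_j)/(1-x_j)]^{\pm1/2}$. The angles form a determinantal process on $(0,\pi)$. Its kernel $\mathcal K_n^\pm$ projects on the functions $\cos(j+\frac12)\varphi$, or $\sin(j+\frac12)\varphi$, with $0\le j<n$, and tends to $\mathcal K^\pm$ in the variable $n\varphi$. For an even function $b$ with Fourier coefficients $\hat b_k$,
\[
\Big\langle\prod_jb(\varphi_j)\Big\rangle=\Delta_n^\pm[b]=\det(\hat b_{j-k}\pm\hat b_{j+k+1})_{j,k=0}^{n-1}.
\]
Put $\theta=\cosh^{-2}(u/2n)$. The probability that all $x_j<2\theta-1$ tends to $E_\pm(u)$. The substitution $1+x=\theta(1+x')$ shows that this probability equals $\theta^{n^2}\Delta_n^\pm[b_0^{\pm1}]$, where
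\[
b_\varepsilon(\varphi)=\left[\frac{\sinh^2(\varepsilon/2n)+\sin^2(\varphi/2)}{\sinh^2(u/2n)+\sin^2(\varphi/2)}\right]^{1/2}=\sqrt{\frac r\rho}\,\left|\frac{1-\rho e^{i\varphi}}{1-re^{i\varphi}}\right|,
\]
with $r=e^{-u/n}$ and $\rho=e^{-\varepsilon/n}$. Hence $e^{u^2/4}E_\pm(u)=\lim_n\Delta_n^\pm[b_0^{\pm1}]$.

We may let $n\to\infty$ first and $\varepsilon\to0$ afterwards. Indeed, $\Delta_n^\pm[b]=\det[1+\mathcal K_n^\pm(b-1)\mathcal K_n^\pm]$, and the trace norm of $\mathcal K_n^\pm f\mathcal K_n^\pm$ is at most $\int|f|\,\mathcal K_n^\pm(\varphi,\varphi)d\varphi$. In terms of $y=n\varphi$, the diagonal values obey $\mathcal K_n^+\le n$ and $\mathcal K_n^-\le n\min(1,y^2)$. Thus $|b_\varepsilon^{\pm1}-1|\,\mathcal K_n^\pm/n\le C(u)/(1+y^2)$ for all $n$ and $0\le\varepsilon\le u$. Also $b_\varepsilon^{\pm1}\to b_0^{\pm1}$ uniformly in $n$ when $y$ is bounded away from zero. The determinants therefore converge as $\varepsilon\to0$, uniformly in $n$.

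For $\varepsilon>0$ we apply an identity of Basor and Ehrhardt (Ref.~\cite{be}, Propositions 3.3 and 4.1). Let $b=a(t)a(1/t)$ with $t=e^{i\varphi}$ and $\ln a$ analytic on the closed unit disk. Let $l_k$ and $d_k$ be the Fourier coefficients of $\ln b$ and of $a(1/t)/a(t)$. Then
\begin{equation}
\Delta_n^\pm[b]=\exp\Big(nl_0\pm\sum_{k\ge0}l_{2k+1}+\frac12\sum_{k\ge1}kl_k^2\Big)\det(\delta_{jk}\pm d_{j+k+1})_{j,k\ge n}. \label{BE}
\end{equation}
For $b=b_\varepsilon^{\pm1}$ we have $nl_0=\mp(u-\varepsilon)/2$ and $l_k=\pm(r^k-\rho^k)/2k$. The exponential in (\ref{BE}) then tends to $e^{\mp(u-\varepsilon)/2}[\varepsilon(u+\varepsilon)^2/4u^3]^{1/8}$. Shrinking the contour of the Fourier integral onto the cut $[r,\rho]$ gives
\[
\pm d_k=\frac1\pi\int_r^\rho t^{k-1}\left[\frac{(t-r)(1-\rho t)}{(\rho-t)(1-rt)}\right]^{\pm1/2}dt,\qquad k\ge1.
\]
We expand the last determinant in (\ref{BE}) in its Fredholm series and put $t=e^{-\xi/n}$. Hadamard's inequality gives dominated convergence, and the limit is $Z_\pm(1;\varepsilon,u)$, where
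\begin{equation}
Z_\pm(v;\varepsilon,L)=\sum_{m\ge0}\frac1{m!}\int_{(\varepsilon,L)^m}\det\Big[\frac1{\xi_i+\xi_j}\Big]\prod_{i=1}^m\left[\frac{(L-\xi_i)(\xi_i+\varepsilon)}{(L+\xi_i)(\xi_i-\varepsilon)}\right]^{\pm1/2}e^{-2v\xi_i}\frac{d\xi_i}\pi. \label{Z}
\end{equation}
Since $Z_\pm(1;\varepsilon v,Lv)=Z_\pm(v;\varepsilon,L)$, we obtain
\begin{equation}
L^{1/8}\Psi_\pm(Lv)=\lim_{\varepsilon\to0}(\varepsilon/4)^{1/8}Z_\pm(v;\varepsilon,L). \label{lim}
\end{equation}

The Cauchy determinants in (\ref{Z}) are nonnegative. So $\Psi_\pm$ is a limit of Laplace transforms of positive measures, and $\Psi_\pm(0)=1$. It follows that $\Psi_\pm(u)=\langle e^{-uA_\pm}\rangle$ for random variables $A_\pm\ge0$. They have no atom at zero, because $\Psi_\pm(\infty)=0$.

For the upper sign, both the integrand and the domain in (\ref{Z}) increase with $L$. By (\ref{lim}), $L^{1/8}\Psi_+(Lv)-\Psi_+(v)$ is then the Laplace transform of a positive measure for each $L>1$. Equivalently, the measure $\mathfrak m(da)=a^{-1/8}\Pr(A_+\in da)$ satisfies $\mathfrak m(B/L)\ge\mathfrak m(B)$ for all Borel sets $B$. Such a measure has a nonincreasing density with respect to $da/a$.

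Set $X_1=1+2A_+$ and $X_2=\sqrt2(A_++A_-)$, with independent terms. We have shown that
\begin{equation}
E_\beta(c_\beta v)=\langle\exp(-v^2-vX_\beta)\rangle,\qquad X_1>1,\quad X_2>0, \label{rep}
\end{equation}
and that $X_1$ has a density $\varrho$ for which $(x-1)^{7/8}\varrho(x)$ is nonincreasing, that is,
\begin{equation}
-d\varrho(x)\ge\frac{7\varrho(x)}{8(x-1)}\,dx. \label{mono}
\end{equation}
As $E_\beta$ is entire, $X_\beta$ has all exponential moments and (\ref{rep}) holds for complex $v$.

\subsection{Mellin transform and first-passage times}

Introduce the Hermite function
\[
U_z(x)=\frac1{\Gamma(z)}\int_0^\infty v^{z-1}e^{-xv-v^2}dv.
\]
It extends to an entire function of $z$, behaves as $x^{-z}$ for large $x$, and obeys
\begin{equation}
U_z'=-zU_{z+1},\qquad U_z=xU_{z+1}+2(z+1)U_{z+2}. \label{rec}
\end{equation}
In particular $U_{-1}=x$, $U_{-2}=x^2-2$, $U_{-3}=x^3-6x$ and $U_{-4}=x^4-12x^2+12$. By (\ref{rep}), $G_\beta(z)=\langle U_z(X_\beta)\rangle$. This is entire, and $G_\beta(-k)$ is the value of $(-d/dv)^kE_\beta(c_\beta v)$ at $v=0$.

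Consider the Ornstein--Uhlenbeck process with generator $\mathcal L=2\partial_x^2-x\partial_x$. Its first-passage time $T$ from $x$ to a lower point $a$ satisfies \cite{ds}
\begin{equation}
\langle e^{-zT}\rangle=U_z(x)/U_z(a),\qquad z>-\lambda, \label{fp}
\end{equation}
where $\lambda$ is the lowest Dirichlet eigenvalue of $-\mathcal L$ on $(a,\infty)$. The ground state is $\psi=U_{-\lambda}$. Multiplying (\ref{fp}) by $x^z$ and letting $x\to\infty$ shows that $1/U_z(a)$ is a moment function for $z>-\lambda$.

Now take $a=1$. Then $1<\lambda<2$, because $U_{-1}$ and $U_{-2}$ are the ground states for $a=0$ and $a=\sqrt2$. Let $h_t(x)$ be the density of $T$, and put $g(x)=x^2-1$. We claim that
\begin{equation}
h_t(x)/g(x)\ \text{is nonincreasing in }x>1\text{ and vanishes at infinity.} \label{hg}
\end{equation}

Let $w_t(x,y)$ be the transition density with absorption at 1, so that $h_t(x)=2\partial_yw_t(x,1)$. The Karlin--McGregor theorem \cite{km} gives $\det[w_t(x_i,y_j)]\ge0$ for $x_1<x_2$ and $y_1<y_2$. Divide by $y_1-1$, let $y_1\to1$, and integrate against $\psi(y_2)$. This yields $h_t(x_1)\psi(x_2)\ge h_t(x_2)\psi(x_1)$, so $h_t/\psi$ is nonincreasing.

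Next, $W=e^{-x^2/4}(g'\psi-g\psi')$ vanishes at 1 and at $\infty$. Its derivative is $\frac12e^{-x^2/4}\psi\,[2-(2-\lambda)g]$, which changes sign once, from plus to minus. Hence $W\ge0$. So $\psi/g$ decreases, and it tends to zero as $x^{\lambda-2}$. This proves (\ref{hg}).

\subsection{The orthogonal ensemble}

Write $X=X_1$. The known expansion \cite{mehta}
\[
E_1(s)=1-s+\frac{\pi^2s^3}{36}-\frac{\pi^4s^5}{1200}+\frac{\pi^4s^6}{8100}+\frac{\pi^6s^7}{70560}+O(s^8)
\]
gives $G_1(-2)=G_1(-4)=0$ and $G_1(-6)>0$. Through (\ref{rep}) it also gives
\begin{equation}
\langle X\rangle=\frac4\pi,\quad\langle X^2\rangle=2,\quad\langle X^3\rangle=\frac{40}{3\pi},\quad\langle X^5\rangle=\frac{1936}{15\pi},\quad\langle X^7\rangle=\frac{70368}{35\pi}. \label{mom}
\end{equation}

To remove the two zeros, define $\mathcal Bf(y)=f(y)-\frac y2\int_1^yf\,dx$ and $\mathcal A=(\partial_y-\frac y2)\mathcal B^2$. Explicitly,
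\begin{gather*}
\mathcal Af(y)=f'(y)-\tfrac32yf(y)+\int_1^yQ(x,y)f(x)\,dx,\\
Q(x,y)=\frac{3y^2-4}4-\frac{(y^2-2)(y^2-x^2)}{16}=\frac{(x^2+2)U_{-2}(y)-U_{-4}(y)}{16}.
\end{gather*}
Note that $\langle Q(x,X)\rangle=0$ for every $x$. By (\ref{rec}), $\mathcal BU_{\zeta+1}$ equals $U_{\zeta-1}/2\zeta$ plus a multiple of $y$, and $(\partial_y-\frac y2)U_{\zeta+1}=-U_\zeta/2$. Since $\mathcal By$ is an odd cubic, $\mathcal AU_{z+5}$ equals $-U_z/8P_1(z)$ plus a combination of $U_{-2}$ and $U_{-4}$. That combination has mean zero. With $f_z=U_{z+5}/U_{z+5}(1)$ we thus have
\begin{equation}
\Phi_1(z)\equiv\frac{G_1(z)}{8P_1(z)U_{z+5}(1)}=-\langle\mathcal Af_z(X)\rangle,\qquad z\ge-6, \label{Phi}
\end{equation}
where $z=-2,-4$ are included by continuity. Moreover $\Phi_1(-6)>0$.

By (\ref{fp}), the function $F=f_{-6}-f_z$ equals $\int_0^\infty(1-e^{-(z+6)t})e^th_t\,dt$. It vanishes at $x=1$ and lies between 0 and $x$. Integration by parts and Fubini's theorem give
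\begin{equation}
\Phi_1(z)=\Phi_1(-6)+\int_0^\infty(1-e^{-(z+6)t})\,e^t\,\Pi(t)\,dt, \label{bern}
\end{equation}
with
\[
\Pi(t)=\int_1^\infty h_t(x)\left\{-d\varrho(x)+\left[V(x)-\tfrac32x\varrho(x)\right]dx\right\},\qquad V(x)=\langle Q(x,X);X>x\rangle.
\]
Here a semicolon means multiplication by the indicator of the stated event.

We must show that $\Pi\ge0$. By (\ref{hg}), $h_t$ is a positive superposition of the functions $g(x)1_{x<\xi}$. In view of (\ref{mono}), it is enough to prove, for every $\xi>1$, that
\begin{equation}
J(\xi)\equiv\langle\ell(X);X<\xi\rangle+\int_1^\xi Vg\,dx\ge0,\qquad\ell(y)=\tfrac78(y+1)-\tfrac32y(y^2-1). \label{J}
\end{equation}

\emph{The case $\xi\le3/2$.} Using $V(x)=-\langle Q(x,X);X\le x\rangle$, we have
\[
J(\xi)=\Big\langle\ell(X)-\int_X^\xi Q(x,X)g(x)\,dx;\ X<\xi\Big\rangle.
\]
In this region $Q<1$, so the inner integral is at most $\int_1^{3/2}g\,dx=7/24$. The function $\ell$ is concave and decreasing, and $\varrho$ is nonincreasing. The conditional mean of $\ell(X)$ is therefore at least the uniform mean of $\ell$ on $(1,\xi)$, which is at least $[\ell(1)+\ell(3/2)]/2=9/16$. Since $9/16>7/24$, (\ref{J}) holds.

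\emph{The case $\xi\ge3/2$.} The second form of $Q$ and the moments (\ref{mom}) give
\[
J(\infty)=\langle\ell(X)\rangle+\frac1{16}\Big\langle-\frac2{15}X^7+\frac{74}{15}X^5-\frac{56}3X^3+16X\Big\rangle=\frac78+\frac{69}{70\pi}.
\]
Also $J(\infty)-J(\xi)\le\langle R(X);X\ge\xi\rangle$, where
\[
R(y)=\ell(y)+\int_1^y\max\{Q(x,y),0\}\,g(x)\,dx.
\]
We show below that
\begin{equation}
R(y)\le\tfrac{11}{10}(y-1)^3\qquad\text{for }y\ge3/2. \label{R}
\end{equation}
Since $\langle(X-1)^3\rangle=76/3\pi-7$, this gives
\[
J(\xi)\ge\frac78+\frac{69}{70\pi}-\frac{11}{10}\Big(\frac{76}{3\pi}-7\Big)=\frac{343}{40}-\frac{1129}{42\pi}>0,
\]
where the last step needs only $\pi>3.135$.

To prove (\ref{R}), first let $3/2\le y\le\sqrt{13}$. Then $Q(x,y)\ge Q(1,y)=(15y^2-y^4-18)/16>0$, so $R$ is a polynomial. With $\tau=y-1$,
\begin{gather*}
120\left[R-\tfrac{11}{10}\tau^3\right]=210-255\tau+\tau^2S,\\
S=-570-137\tau+145\tau^2+16\tau^3-7\tau^4-\tau^5.
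\end{gather*}
For $1/2\le\tau\le1$ we have $S\le-570-137\tau+161\tau^2\le-546$, so the first line is at most $-54$. For $1\le\tau\le2.7$ we use $16\tau^3-\tau^5\le64\tau$ and $-7\tau^4\le343-98\tau^2$. These give $S\le47\tau^2-73\tau-227<0$, while $210-255\tau<0$ as well.

Now let $y\ge\sqrt{13}$ and put $\omega=y^2-x^2$. Then $Q=Q_0-Q_1\omega$, with $Q_0=(3y^2-4)/4$ and $Q_1=(y^2-2)/16$. The measure $g\,dx$ becomes $\chi(y^2-\omega)d\omega$, where $\chi(p)=(p-1)/2\sqrt p$ is increasing and concave. The variable $\omega$ runs from 0 to $\min(Q_0/Q_1,y^2-1)\ge12$. On this range the nonnegative linear weight $Q$ has mass at most $Q_0^2/2Q_1$. Its centroid lies at least one third of the way along, so at $\omega\ge4$. By Jensen's inequality,
\[
R-\ell\le\frac{Q_0^2}{2Q_1}\chi(y^2-4)\le\Big(\frac94y^2-\frac32+\frac1{y^2-2}\Big)\Big(y-\frac3y\Big)\le\frac94y^3-\frac{33}4y+\frac{11}{2y}.
\]
Hence $R\le\frac34y^3-\frac{47}8y+\frac52$, and
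\[
\tfrac{11}{10}(y-1)^3-R\ge y\,(0.35y^2-3.3y+9.175)-3.6\ge1.39y-3.6>0.
\]

This proves (\ref{R}), and with it (\ref{J}). So (\ref{bern}) is a Bernstein function. By (\ref{Phi}), $P_1/G_1=1/[8U_{z+5}(1)\Phi_1(z)]$ is a product of moment functions, and its denominator is positive for $z\ge-6$. Property (P) therefore holds for $\beta=1$.

\subsection{The unitary ensemble}

The Fredholm series of the sine kernel reads $E_2(s)=\sum_m(-1)^mI_m(s)$, where
\[
I_m(s)=\frac{s^m}{m!^2}\int_{[0,1]^m}dx\int_{[-1/2,1/2]^m}dk\,\left|\det e^{2\pi isk_jx_l}\right|^2.
\]
By the Harish-Chandra--Itzykson--Zuber formula \cite{iz}, the determinant is a constant times $s^{m(m-1)/2}$, the Vandermonde determinants of $k$ and $x$, and the Haar average of $\exp[2\pi is\,\mathrm{Tr}(\mathbf{kUxU}^\dagger)]$. Here $\mathbf k$ and $\mathbf x$ are diagonal. The squared modulus of this average is an average of cosines. Hence
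\[
I_m(s)=C_ms^{m^2}\langle\cos sW_m\rangle,
\]
with $C_m>0$ and a bounded real random variable $W_m$. In particular $I_1=s$ and $I_2=O(s^4)$, so $G_2(-2)=0$.

Odd powers of $s$ come only from odd $m$, for which $m^2\equiv1\pmod 8$. All contributions to a given odd power then have the same sign. The odd part of $E_2(c_2v)$ is thus $-\sum_j(-1)^je_jv^{2j+1}$, where all $e_j\ge0$, $e_1=e_2=e_3=0$, and $e_0,e_4>0$. Setting $v=ik$ in (\ref{rep}) gives
\[
\langle\sin kX_2\rangle=e^{-k^2}\sum_je_jk^{2j+1}.
\]

The Ornstein--Uhlenbeck process is $e^{-t}$ times a Brownian motion at time $2(e^{2t}-1)$. Its first-passage density from $x$ to 0 is therefore
\[
\frac{4e^{2t}}\pi\int_0^\infty k\sin(kx)\,e^{-(e^{2t}-1)k^2}dk.
\]
We average over $x=X_2$, integrate the positive series term by term, and use (\ref{fp}). The result is
\begin{equation}
\frac{G_2(z)}{U_z(0)}=\sum_{j\ge0}\frac{\gamma_j}{z+2j+1},\qquad\gamma_j=\frac2\pi\Gamma\big(j+\tfrac32\big)e_j,\qquad U_z(0)=\frac{\sqrt\pi\,2^{-z}}{\Gamma(\frac{z+1}2)}. \label{st}
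\end{equation}
The sum converges at $z=0$, so (\ref{st}) extends to all $z$ as an identity of meromorphic functions. The sum has a nonzero imaginary part off the real axis. Thus \emph{$G_2$, and with it the Mellin transform $M_2$, has only real zeros.}

The condition $G_2(-2)=0$ gives $\gamma_0=\sum_{j\ge4}\gamma_j/(2j-1)$. Eliminating $\gamma_0$ from (\ref{st}), we find
\[
\frac{P_2(z)}{G_2(z)}=\frac{2^{z+5}\,\Gamma(\frac{z+11}2)}{\sqrt\pi\,\Phi_2(z)},\qquad\Phi_2(z)=\sum_{j\ge4}\frac{2j\gamma_j}{2j-1}\,\frac{z+9}{z+2j+1}.
\]
Here $\Phi_2$ is a Bernstein function with $z_0=-9$ and $\Phi_2(-9)=8\gamma_4/7>0$. The numerator is a moment function by Euler's integral. Property (P) therefore holds for $\beta=2$.

\section{Nonextensive ensembles of large dimension}

We first describe all NNS distributions that a density depending on $\mathrm{Tr}\,\mathbf H^2$ can produce. We then test the two entropic surmises against this description.

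\subsection{Attainable spacing distributions}

Let the density of $\mathbf H$ be any function of $\mathrm{Tr}\,\mathbf H^2$. The function may depend on $N$, which includes the choice of energy unit. Let $E^{(N)}(s)$ be the probability that $(0,s)$ contains no level. We call a normalized density $p$ of unit mean \emph{attainable} if, for some sequence of such ensembles and all $s>0$,
\[
E^{(N)}(s)\to E(s)=\int_s^\infty(s'-s)\,p(s')\,ds'.
\]
This is the usual definition $p=E''$, applied at the center of the spectrum.

Take a Gaussian matrix $\mathbf H_G$ with unit central mean spacing, and an independent scale $D>0$ with distribution $\mu$. The superstatistical matrix $D\mathbf H_G$ has the limiting gap function \cite{bertuola,disordered}
\begin{equation}
E(s)=\int E_\beta(s/D)\,\mu(dD). \label{mix}
\end{equation}

No other limits occur. Any of our ensembles can be written as $\mathbf H=D_N\mathbf H_G\langle\|\mathbf H_G\|\rangle/\|\mathbf H_G\|$, where $\|\mathbf H\|^2=\mathrm{Tr}\,\mathbf H^2$ and $D_N$ is independent of $\mathbf H_G$. The ratio of norms tends to 1 in probability. So the lowest positive level is $D_N\xi_N$, with independent factors and $\Pr(\xi_N>s)\to E_\beta(s)$. Along a subsequence, $D_N$ converges in distribution on $[0,\infty]$, which gives (\ref{mix}). Mass at $0$ or $\infty$ is excluded by $E(0+)=1$ and $E(\infty)=0$.

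Put $M(z)=\int_0^\infty s^zp(s)ds$. By uniqueness of the Mellin transform, $p$ is attainable if and only if some positive measure $\mu$ satisfies
\begin{equation}
\int D^z\mu(dD)=\frac{M(z+1)}{M_\beta(z+1)}=\frac{c_\beta^{-z}M(z+1)}{\Gamma(z+2)P_\beta(z)}\cdot\frac{P_\beta(z)}{G_\beta(z)},\qquad-1\le z\le0. \label{crit}
\end{equation}
The measure is then unique, and $z=0$ shows that it is normalized.

\subsection{The Tsallis and Kaniadakis surmises}

Suppose that, for some polynomial $\phi$ and some $\delta>0$,
\begin{equation}
p(s)=s^\beta\phi(s^2)+O(s^{3\beta+1+\delta})\qquad(s\to0). \label{obs}
\end{equation}
Then $M(z+1)$ continues to the strip $-3\beta-3-\delta<\mathrm{Re}\,z<0$, with at most simple poles at $z=-\beta-2,-\beta-4,\dots$ The factor $1/\Gamma(z+2)$ cancels these poles and produces zeros at the other integers $z\le-2$. Down to $-3\beta-3$, those integers are the roots of $P_\beta$ and the point $-3\beta-3$ itself.

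By (P), the right side of (\ref{crit}) is then analytic along $[-3\beta-3,0)$ and vanishes at the left end. If $\mu$ existed, Landau's theorem would make its integral converge at that point, and the integral would be positive. This contradiction shows that \emph{no distribution of the form (\ref{obs}) is attainable.}

The Tsallis surmise of Ref.~\cite{am} is proportional to $s^\beta(1+bs^2)^{1/2-1/(q-1)}$. The Kaniadakis surmise is proportional to $s^\beta\int\exp_\kappa[-\eta(2\epsilon^2+s^2/2)]\,d\epsilon$, where $\exp_\kappa x=(\sqrt{1+\kappa^2x^2}+\kappa x)^{1/\kappa}$. Each is $s^\beta$ times a smooth function of $s^2$. Thus \emph{neither is attainable for any value of its entropic index}, even by an ensemble derived from a different entropy.

\subsection{The limit of the Kaniadakis ensemble}

The correct limit can be read from (\ref{mix}). Let $d=N+\beta N(N-1)/2$ and take $1/\kappa=d/2+\alpha$ with fixed $\alpha>1$. Under the density proportional to $\exp_\kappa(-\eta\,\mathrm{Tr}\,\mathbf H^2)$, the variable $y=1/[4\kappa^3(\eta\,\mathrm{Tr}\,\mathbf H^2)^2]$ has a density proportional to
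\[
y^{\alpha/2-1}\left[\tfrac12\big(1+\sqrt{1+4\kappa y}\big)\right]^{-1/\kappa}.
\]
As $N\to\infty$ this decreases to $y^{\alpha/2-1}e^{-y}$. So (\ref{mix}) holds with $D^{-4}$ gamma distributed, of shape $\alpha/2$. In the Tsallis ensemble it is $D^{-2}$ that is gamma distributed \cite{bertuola}. The two entropies thus remain distinguishable at infinite dimension.

\section{Superstatistical ensembles of large dimension}

We now apply the criterion (\ref{crit}) to the family (\ref{SS}).

\subsection{Exact range of the superstatistical surmise}

The Mellin transform of (\ref{SS}) is $\Gamma(\frac{z+\beta+1}2)\Gamma(\frac{z+\nu+2}2)$, up to a constant and an exponential factor. With the duplication formula for $\Gamma(z+2)$, Eq.~(\ref{crit}) becomes
\begin{equation}
\int D^z\mu(dD)=C\,c^z\,\frac{\Gamma(\frac{z+\nu+3}2)}{\Gamma(\frac{z+3\beta+3}2)}\cdot\frac{P_\beta(z)}{G_\beta(z)}. \label{weight}
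\end{equation}
The positive constants $C$ and $c$ make the right side equal to 1 at $z=0$ and $z=-1$.

For $\nu=3\beta$ the ratio of gamma functions is 1. For $-2<\nu<3\beta$ it is proportional to
\[
\int_0^1D^{z+\nu+2}(1-D^2)^{(3\beta-\nu)/2-1}dD.
\]
In both cases (P) shows that (\ref{weight}) is a moment function for $z>-\nu-3$, a range that contains $[-1,0]$. For $\nu>3\beta$, the series of the Bessel function gives $p_{\mathrm{SS},\beta}=s^\beta\phi(s^2)+O(s^{\nu+1}|\ln s|)$, which has the excluded form (\ref{obs}). We have reached the main result.

\medskip\emph{For $\beta=1,2$, the distribution $p_{\mathrm{SS},\beta}(\nu,s)$ is attainable if and only if $-2<\nu\le3\beta$. In this range it is the exact $N\to\infty$ NNS distribution of the superstatistical ensemble $D\mathbf H_G$. The distribution of $D$ is unique, does not depend on $N$, and is given by (\ref{weight}).}

\subsection{The Poisson and semi-Poisson laws}

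For $p=e^{-s}$ and $p=4se^{-2s}$, Eq.~(\ref{crit}) requires respectively
\begin{equation}
\langle D^z\rangle=\frac{\Gamma(z+2)}{M_\beta(z+1)},\qquad\langle D^z\rangle=\frac{2^{-z-1}\Gamma(z+3)}{M_\beta(z+1)}. \label{poi}
\end{equation}
Up to factors $Cc^z$, these are $P_\beta/G_\beta$ multiplied by factors $1/(z+k)=\int_0^1D^{z+k-1}dD$ with $k\ge2$. Both are therefore moment functions for $z>-2$. Hence \emph{the Poisson and semi-Poisson laws are attained exactly in both symmetry classes.}

This explains why the objection of Ref.~\cite{am05} does not apply. Level repulsion would give $p(s)$ a leading term proportional to $\langle D^{-\beta-2}\rangle s^\beta$, but for the Poisson weight $\langle D^z\rangle$ already diverges at $z=-2$.

The statement concerns the NNS distribution of the ensemble, measured in one common energy unit, as in Ref.~\cite{am}. Each single matrix is still a multiple of a Gaussian one, so the ensemble is not ergodic \cite{disordered}. Ratios of consecutive spacings keep their Gaussian distribution, and the levels do not form a Poisson process.

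\section{Comparison with the published fits}

We perform no new fits, but the result bears on those of Ref.~\cite{am}, all of which have $\beta=1$. The values reported there are $\nu=-0.441$ and $2.31$ for the two mushroom billiards, and $\nu=-0.188$, $0.617$, $1.76$ and $3.12$ for the four binary networks.

The first five satisfy $\nu\le3$. These fitted curves are therefore exact NNS distributions of base-invariant ensembles of infinite dimension. The weight that produces them is (\ref{weight}), in place of the inverse $\chi^2$ weight used for $N=2$. The sixth value lies just above the threshold. That curve, like all the fitted Tsallis and Kaniadakis curves, can only approximate the NNS distribution of such an ensemble.

\section{Conclusion}

We have determined which generalized Wigner surmises remain exact when the matrix dimension is infinite. In the orthogonal and unitary classes, the superstatistical family does so precisely for $\nu\le3\beta$, and the Tsallis and Kaniadakis families never do. Superstatistics thus reaches the semi-Poisson and Poisson spacing laws with no $2\times2$ approximation. The reason lies in the Gaussian ensembles themselves. Their gap function is a Gaussian times the Laplace transform of a probability distribution, and the reciprocal of $G_\beta$ is the Mellin transform of a positive measure. We have not settled the symplectic class.

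\end{document}
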